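\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\CT}{CT}
\def\p{\partial}
\def\PP{{\cal P}}

\begin{document}

\title{The elliptic spin Calogero-Moser model in discrete time and its Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the discrete time dynamics of poles of elliptic solutions to the semi-discrete matrix KP hierarchy, for any number of particles and of spin components. The equations of motion are the Euler-Lagrange equations of an action built from a Cauchy-type determinant, and they have a Lax representation with spectral parameter. The time step is the time-one map of an explicit Hamiltonian of the spin Calogero-Moser hierarchy. In this form the result holds for poles of arbitrary multiplicity. The equations obtained from the rational ones by writing $\zeta(x)$ in place of $1/x$ turn out to be false as soon as there are two particles and two spin components.
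\end{abstract}

\section{Introduction}

The link between soliton equations and many-body systems goes back to the work of Airault, McKean and Moser \cite{AMM} on poles of KdV solutions. Poles of rational and elliptic solutions of the Kadomtsev-Petviashvili (KP) equation were identified with Calogero-Moser particles in \cite{K78,CC,K80}. In the rational case, Shiota \cite{Sh} included the higher flows and Wilson \cite{W} included collisions. For the matrix KP equation the residues at the poles become dynamical, and it was found in \cite{KBBT} that one gets the spin Calogero-Moser model of Gibbons and Hermsen \cite{GH}. The higher flows of rational, trigonometric and elliptic solutions were treated in \cite{PZ18,PZ19,PZ21}. A geometric form of the correspondence, which allows collisions, is due to Ben-Zvi and Nevins \cite{BN}.

A discrete time $p$ enters the hierarchy through the shift $t_k\to t_k-\mu^{-k}/k$ of all its times \cite{DJM}. Without spin, the poles then obey the equations of Nijhoff and Pang \cite{NP}. The spin case was taken up by Zabrodin \cite{Z18}. Let the particle $j=1,\ldots,n$ have a coordinate $x_j$ and a spin $\rho_j=a_jb_j$, where $a_j$ is a column and $b_j$ is a row of length $N$, with $b_ja_j=1$. Marking the times $p\pm1$ by the superscripts $\pm$, put
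\begin{equation}\label{E}
E_j=\sum_k\tr(\rho_j\rho_k^+)\zeta(x_j-x_k^+)+\sum_k\tr(\rho_j\rho_k^-)\zeta(x_j-x_k^-)
-2\sum_{k\ne j}\tr(\rho_j\rho_k)\zeta(x_j-x_k).
\end{equation}
The main result of \cite{Z18} is that rational solutions with distinct poles satisfy $E_j=0$, with $1/x$ in place of $\zeta(x)$. The accompanying spin equations are closed there by differentiating in a continuous time. The trigonometric analogue was obtained in \cite{PZ19}. The elliptic case was posed as a problem in \cite{Z18}, with the expectation that the Weierstrass function $\zeta$ would simply replace $1/x$.

Here we solve this problem. Let a tilde denote the shift $p\to p+1$, and put
\begin{equation}\label{M}
M_{ij}(\lambda)=\tilde b_ia_j\,\phi(\tilde x_i-x_j,\lambda),\qquad
\phi(x,\lambda)=\frac{\sigma(x+\lambda)}{\sigma(x)\sigma(\lambda)}.
\end{equation}
The determinant of this $n\times n$ matrix factorizes:
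\begin{equation}\label{K}
\Delta(\lambda):=\sigma(\lambda)^N\det M(\lambda)=K\prod_{\alpha=1}^N\sigma(\lambda-\lambda_\alpha),
\qquad \sum_\alpha\lambda_\alpha=\sum_j(x_j-\tilde x_j).
\end{equation}
We show that the equations of motion for the poles and the spins are the Euler-Lagrange equations of the action
\begin{equation}\label{action}
{\cal S}=\sum_p\Bigl(\log K\bigl(x(p),a(p);x(p+1),b(p+1)\bigr)-\sum_j\log b_j(p)a_j(p)\Bigr)
\end{equation}
(Theorem \ref{T1}). They involve no continuous time. For large $\mu$ they define a symplectic map, which is the time-one map of the Hamiltonian $-\sum_kH_k\mu^{-k}/k$, where $H_k$ are the Hamiltonians of the elliptic spin model. This map extends across collisions. It describes the discrete evolution of every elliptic solution in the sense of section 3, whatever the multiplicities of the poles (Theorem \ref{T2}). Finally, the equations $E_j=0$ fail for all $n,N\ge2$ (Theorem \ref{T3}).

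The closest earlier result in the elliptic case is the B\"acklund transformation of Berntson, Langmann and Lenells \cite{BLL}, which extends the rational one of \cite{GHW}. Up to notation, their relations are our (\ref{s1})--(\ref{s3}). They also discovered that these relations contain a background matrix which depends on the continuous time as in (\ref{Sdot}). In general the relations leave $N$ free parameters. We determine the background selected by the discrete KP flow and find the generating function, which is what turns the relations into a dynamical system. Proposition \ref{P1} and the part of Theorem \ref{T2} on continuous times are explicit versions of results of \cite{BN,PZ21}. We prove them directly because we need the formulas.

Section 2 recalls the hierarchy and its discrete flows. Section 3 describes the elliptic solutions, and section 4 is devoted to their dynamics. Two technical proofs are given in the appendix.

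\section{The matrix KP hierarchy and its discrete flows}

A wave operator is a series $W=I+\sum_{k\ge1}w_k(x)\p_x^{-k}$ with $N\times N$ matrix coefficients. We identify it with its symbol $W(x,z)=I+\sum_kw_k(x)z^{-k}$. The hierarchy reads
$$
\p_{t_k}W=-(W\p_x^kW^{-1})_-W,
$$
and its Baker-Akhiezer function is $\Psi=W(x,z)\exp(xz+\sum_kt_kz^k)$. The time $t_1$ shifts $x$. The $t_2$-flow, denoted by a dot, gives
\begin{equation}\label{t2}
\dot w_1=w_1''+2w_2'-2w_1'w_1,
\end{equation}
where the prime is $\p_x$.

Let $\tilde W$ and $\tilde\Psi$ be the result of the shift $t_k\to t_k-\mu^{-k}/k$. As shown in \cite{Z18}, the following linear problem holds as an identity of series in $\mu^{-1}$:
\begin{equation}\label{lin}
\mu\tilde\Psi=(U-\p_x)\Psi,\qquad U=\mu I+w_1-\tilde w_1.
\end{equation}
In terms of symbols it is $(z-\mu)\tilde W=(z+\p_x-U)W(x,z)$. Putting $z=\mu$, we find the shift explicitly:
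\begin{equation}\label{darb}
U=\mu I+W'(x,\mu)W(x,\mu)^{-1},\qquad
\tilde W(x,z)=\frac{(z+\p_x-U)W(x,z)}{z-\mu}.
\end{equation}

\section{Elliptic solutions to the matrix KP hierarchy}

Let $2\omega_1,2\omega_2$ be the periods and $\eta_r=\zeta(\omega_r)$, so that $\eta_1\omega_2-\eta_2\omega_1=\pi i/2$. We have $\phi(x+2\omega_r,\lambda)=e^{2\eta_r\lambda}\phi(x,\lambda)$ and
$$
\phi(x,\lambda)=\lambda^{-1}+\sum_{m\ge0}\phi_m(x)\lambda^m,\qquad \phi_0=\zeta,\quad\phi_1=\tfrac12(\zeta^2-\wp).
$$
Let $\Omega$ be an open period parallelogram, in any position. A function is called {\it regular} if it is holomorphic near the closure of $\Omega$, and an operator is called regular if its coefficients are.

We call a wave operator with meromorphic coefficients {\it elliptic} if
\begin{itemize}
\item[(a)] $W(x+2\omega_r,z)=W(x,z)e^{2\eta_r\Lambda(z)}$ for a formal matrix series $\Lambda(z)=O(z^{-1})$;
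\item[(b)] for some $\Omega$ there is a polynomial $q(x)$ with roots in $\Omega$ such that $qW$ and $W^{-1}q$ are regular.
\end{itemize}
Both conditions hold for the solutions with $\tau=\mathrm{const}\prod_j\sigma(x-x_j)$ studied in \cite{PZ21}, because $\Psi$ and its adjoint are ratios of tau-functions. We do not require the $x_j$ to be distinct.

The phase space $\PP$ consists of quadruples $s=(X,P,A,B)$ of matrices of sizes $n\times n$, $n\times n$, $N\times n$, $n\times N$ such that
\begin{equation}\label{mom}
[X,P]=BA-I,
\end{equation}
taken modulo $GL_n$. It is a smooth irreducible variety of dimension $2nN$ \cite{W,CB}, with the symplectic form $d\tr(P\,dX+B\,dA)$. Let $\PP_\Omega$ be the open subset where the spectrum of $X$ lies in $\Omega$. Let $\PP^\circ$ be the dense open subset where the eigenvalues $x_j$ of $X$ are distinct modulo periods. On $\PP^\circ$ we take $X$ diagonal. Then $a_j$ are the columns of $A$, $b_j$ are the rows of $B$, and $P_{jk}=b_ja_k/(x_j-x_k)$ for $j\ne k$. The momenta are $v_j=P_{jj}$, and the symplectic form is $d\theta$ with
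$$
\theta=\sum_j(v_j\,dx_j+b_j\,da_j).
$$

We say that $W$ {\it belongs to} $s\in\PP_\Omega$ if there are a regular symbol $V$ and an $n\times N$ matrix series $C(z)=O(z^{-1})$ such that
\begin{equation}\label{bel}
W=V+A(x-X)^{-1}C,\qquad (z+P)C+\frac1{2\pi i}\oint_{\p\Omega}(x-X)^{-1}B\,W(x,z)\,dx=0.
\end{equation}
For $s\in\PP^\circ$ this says that the columns $\psi$ of $We^{xz}$ are {\it admissible}: their only poles are at the $x_j$, where
\begin{equation}\label{adm}
\psi=\frac{c\,a_j}{x-x_j}+\psi_0+O(x-x_j),\qquad b_j\psi_0+v_jc=0.
\end{equation}
We use the same word for functions on the whole plane which satisfy (\ref{adm}) at all translates of the $x_j$.

Given $s\in\PP_\Omega$, consider the ansatz
\begin{equation}\label{Ws}
W_s(x,z)=I+\sum_{m\ge0}A\,\phi_m(x-X)\,C\Lambda_s^m,\qquad\Lambda_s=AC.
\end{equation}
It has the form required by the first equation in (\ref{bel}). The second one becomes
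$$
C=-z^{-1}\bigl(B+PC+{\cal R}(C)\bigr),
$$
where ${\cal R}$ is holomorphic near $C=0$ and ${\cal R}(0)=0$. By the implicit function theorem there is a unique solution $C=-B/z+O(z^{-2})$, formal or convergent. It is holomorphic in $s$ and $z^{-1}$ for large $z$. This defines $W_s$ and $\Lambda_s(z)$.

\begin{proposition}\label{P1}
{\rm(i)} $W_s$ is elliptic, with $\Lambda=\Lambda_s$.

{\rm(ii)} If $W$ satisfies {\rm(a)} and belongs to $s$, then $W=W_s\,g(z)$ for an $x$-independent series $g=I+O(z^{-1})$, and $\Lambda=g^{-1}\Lambda_sg$.

{\rm(iii)} Every elliptic wave operator belongs to a point $s\in\PP_\Omega$, and $n$ and $s$ are unique.
\end{proposition}

The proof is in the appendix. For $W=W_sg$ we get
\begin{equation}\label{w1}
w_1=S-A\,\zeta(x-X)B,\qquad \tr w_1=\tr S-\p_x\log\det\sigma(x-X),
\end{equation}
where $S$ is the coefficient of $z^{-1}$ in $g$. The second formula follows from (\ref{mom}). Thus the eigenvalues of $X$ are the zeros of the tau-function, with their multiplicities.

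As in \cite{PZ21}, we define the Hamiltonians by
\begin{equation}\label{H}
-\tr\Lambda_s(z)=nz^{-1}+\sum_{k\ge1}H_k(s)z^{-k-1}.
\end{equation}
They are holomorphic on $\PP_\Omega$. On $\PP^\circ$ they are unchanged when an $x_j$ is shifted by a period, by part (ii). The first two are \cite{PZ21}
$$
H_1=-\sum_jv_j,\qquad H_2=\sum_jv_j^2-\sum_{j\ne k}\tr(\rho_j\rho_k)\,\wp(x_j-x_k).
$$

\section{Dynamics of poles in discrete time}

\subsection{Cancellation of poles and the Lax representation}

Let $s,\tilde s\in\PP^\circ$, with the $2n$ points $x_j,\tilde x_i$ distinct modulo periods. By (\ref{lin}) and (\ref{w1}), the matrix $U$ must have the form
\begin{equation}\label{U}
U(x)=\Gamma+\sum_i\tilde\rho_i\,\zeta(x-\tilde x_i)-\sum_j\rho_j\,\zeta(x-x_j),
\end{equation}
where $\Gamma=\mu I+S-\tilde S$. We call a triple $(s,\tilde s,\Gamma)$ a {\it step} if the following conditions hold.
\begin{itemize}
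\item At $x=x_j$, the constant term $U_0$ of $U$ satisfies $U_0a_j=-v_ja_j$:
\begin{equation}\label{s1}
\Bigl(\Gamma+\sum_i\tilde\rho_i\zeta(x_j-\tilde x_i)-\sum_{k\ne j}\rho_k\zeta(x_j-x_k)\Bigr)a_j=-v_ja_j.
\end{equation}
\item At $x=\tilde x_i$, it satisfies $\tilde b_iU_0=-\tilde v_i\tilde b_i$:
\begin{equation}\label{s2}
\tilde b_i\Bigl(\Gamma+\sum_{k\ne i}\tilde\rho_k\zeta(\tilde x_i-\tilde x_k)-\sum_j\rho_j\zeta(\tilde x_i-x_j)\Bigr)=-\tilde v_i\tilde b_i.
\end{equation}
\item $U$ is an elliptic function:
\begin{equation}\label{s3}
\sum_i\tilde\rho_i=\sum_j\rho_j.
\end{equation}
\end{itemize}
The proof of Theorem \ref{T2} will show that the discrete flow does produce steps.

Let $t$ denote the difference between $x$ and the pole under consideration. For a step, direct expansion gives
\begin{align}
(\p_x-U)\psi&=t^{-1}a_j(b_j\psi_0+v_jc)+O(1)&&\text{at $x_j$, if }\psi=ca_j/t+\psi_0+O(t),\label{l1}\\
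(\p_x-U)\psi&=-t^{-1}\tilde a_i\tilde b_i\psi_0+\psi_*+O(t)&&\text{at $\tilde x_i$, if }\psi=\psi_0+O(t),\label{l2}
\end{align}
where $\tilde b_i\psi_*=\tilde v_i\tilde b_i\psi_0$. Hence $\p_x-U$ takes functions admissible for $s$ to functions admissible for $\tilde s$. We shall also use a standard fact: an entire function with the multipliers $e^{2\eta_r\lambda}$ vanishes unless $\lambda$ is a period. Indeed, if it is nonzero then it has no zeros and is an exponential, and the Legendre relation applies.

\begin{proposition}\label{P2}
For every step, $(z+\p_x-U)W_s=zW_{\tilde s}\,g(z)$ with some $g=I+O(z^{-1})$, and $H_k(\tilde s)=H_k(s)$. Moreover,
\begin{equation}\label{lax}
\tilde L(\lambda)M(\lambda)=M(\lambda)L(\lambda),\quad
L_{jk}=\delta_{jk}\bigl(v_j+\zeta(\lambda)\bigr)+(1-\delta_{jk})\,b_ja_k\,\phi(x_j-x_k,\lambda).
\end{equation}
\end{proposition}

\begin{proof}
The symbol $z^{-1}(z+\p_x-U)W_s$ belongs to $\tilde s$ and satisfies (a) with $\Lambda=\Lambda_s$. Proposition \ref{P1}(ii) gives the first two claims.

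For any $c\in\mathbb C^n$ put $\psi=\sum_jc_ja_j\phi(x-x_j,\lambda)$. By (\ref{l1}) and (\ref{l2}),
$$
(\p_x-U)\psi=\sum_j(Lc)_j\,a_j\phi(x-x_j,\lambda)-\sum_i(Mc)_i\,\tilde a_i\phi(x-\tilde x_i,\lambda),
$$
since the two sides have the same poles and multipliers. The left hand side satisfies (\ref{adm}) at $\tilde x_i$. For the right hand side this condition reads $(MLc)_i=(\tilde LMc)_i$.
\end{proof}

Write $t^{\pm\rho}=I-\rho+t^{\pm1}\rho$. In the equation $Y'=UY$ make the substitution $Y=t^{-\rho_j}\hat Y$ at $x_j$ and $Y=t^{\tilde\rho_i}\hat Y$ at $\tilde x_i$. The new coefficients have the residues $(I-\rho_j)U_0\rho_j=0$ and $\tilde\rho_iU_0(I-\tilde\rho_i)=0$, so they are holomorphic. Therefore a fundamental solution $Y$ is meromorphic, and $\hat Y$ is holomorphic and invertible. The two monodromy matrices of $Y$ commute. Taking commuting logarithms, we can write
\begin{equation}\label{mon}
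Y(x+2\omega_r)=Y(x)\,e^{2\omega_rZ+2\eta_r\Lambda},\qquad[Z,\Lambda]=0.
\end{equation}
On each joint generalized eigenspace we are free to replace $(\Lambda,Z)$ by $(\Lambda+2\omega_r,Z-2\eta_r)$. Conversely, steps can be built from $Y$.

\begin{lemma}\label{L1}
Let $Y$ be a matrix with the property {\rm(\ref{mon})} whose columns are admissible for $s\in\PP^\circ$. Suppose that $\det Y$ has simple poles at the $x_j$ and only simple zeros. Then $U=Y'Y^{-1}$ defines a step from $s$, and the $\tilde x_i$ are these zeros.
\end{lemma}

\begin{proof}
The function $U$ is elliptic, so $\det Y$ has $n$ zeros modulo periods. At $x_j$ the matrix $\hat Y=t^{\rho_j}Y$ is holomorphic and invertible. By (\ref{adm}), $\hat U=\hat Y'\hat Y^{-1}$ satisfies $b_j\hat U=-v_jb_j$ at $t=0$. Hence $U=-\rho_j/t+t^{-\rho_j}\hat Ut^{\rho_j}$ has the residue $-\rho_j$, and $U_0a_j=-v_ja_j$.

At a simple zero $\tilde x_i$ we have $Y^{-1}=u\tilde b_i/t+O(1)$, with a nonzero column $u$ and a nonzero row $\tilde b_i$. So the residue of $U$ is of the form $\tilde a_i\tilde b_i$, and its trace is $1$. The terms of order $t^{-1}$ in $(Y^{-1})'=-Y^{-1}U$ show that $\tilde b_iU_0$ is proportional to $\tilde b_i$. This defines $\tilde v_i$.
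\end{proof}

\subsection{The Lagrangian}

We call the collection $(x_j,a_j;\tilde x_i,\tilde b_i)$, with the $2n$ points distinct modulo periods, a {\it configuration}. The residue of $M(\lambda)$ at $\lambda=0$ has rank at most $N$, and $\det M$ is multiplied by $\exp\bigl(2\eta_r\sum_j(\tilde x_j-x_j)\bigr)$ under $\lambda\to\lambda+2\omega_r$. Hence $\Delta$ is a theta function of order $N$. If $\Delta\not\equiv0$, it has $N$ zeros modulo periods, and their sum is congruent to $\sum_j(x_j-\tilde x_j)$.

A {\it branch} is a list $\lambda_1,\ldots,\lambda_N$ of representatives of these zeros such that congruent zeros have equal representatives and $\sum_\alpha\lambda_\alpha=\sum_j(x_j-\tilde x_j)$. The last condition can always be met by shifting $\tilde x_1$ by a period. A branch defines $K$ by (\ref{K}). Continuing the $\lambda_\alpha$, we get a holomorphic function $K$ of the nearby configurations. This is true at multiple zeros as well, since only symmetric functions of each cluster of zeros enter (\ref{K}).

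For $\lambda$ outside the lattice with $\Delta(\lambda)\ne0$, put
\begin{equation}\label{Ul}
U_\lambda(x)=\zeta(\lambda)I-\sum_{i,j}(M^{-1})_{ji}\,a_j\tilde b_i\,\phi(x-x_j,\lambda)\,\phi(\tilde x_i-x,\lambda).
\end{equation}
We say that a function $F$ of the configuration {\it generates} a step if
\begin{equation}\label{gen}
v_j=\frac{\p F}{\p x_j},\qquad b_j=\frac{\p F}{\p a_j},\qquad
\tilde v_i=-\frac{\p F}{\p\tilde x_i},\qquad\tilde a_i=\frac{\p F}{\p\tilde b_i}.
\end{equation}
Since $\tilde b_i\tilde a_i=1$, this means that $dF=\theta-\tilde\theta$.

\begin{lemma}\label{L2}
{\rm(i)} $U_\lambda$ is the matrix {\rm(\ref{U})} of a step with the given configuration. This step is generated by $\log\det M(\lambda)$, and its matrix $\Gamma$ is
$$
\Gamma_\lambda=\zeta(\lambda)I+\sum_{i,j}(M^{-1})_{ji}\,a_j\tilde b_i\,\p_\lambda\phi(\tilde x_i-x_j,\lambda).
$$
{\rm(ii)} For any step, $\Delta\not\equiv0$, the zeros of $\Delta$ are congruent to the eigenvalues of $\Lambda$ (with multiplicities), and
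\begin{equation}\label{key}
U_\lambda=U+Y\bigl(\zeta(\lambda-\Lambda)-Z\bigr)Y^{-1}.
\end{equation}
\end{lemma}

The proof is in the appendix. Once a branch is fixed, we choose $\Lambda$ in (\ref{mon}) with the eigenvalues $\lambda_\alpha$. We call a step a {\it $\mu$-step} if then $Z=\mu I$. This is the condition suggested by (\ref{darb}) and (a). Finally, define the ``constant term'' of a function $f(\lambda)$ by
$$
\CT f=f(\lambda)-\sum\res_{\nu=\lambda_\alpha}\zeta(\lambda-\nu)f(\nu),
$$
where the sum is over the distinct $\lambda_\alpha$.

\begin{theorem}\label{T1}
Fix a configuration with $\Delta\not\equiv0$, a branch, and any $\mu\in\mathbb C$. There is exactly one $\mu$-step with this configuration and branch. It has $\Gamma=\mu I+\CT\Gamma_\lambda$ and is generated by
\begin{equation}\label{F}
F=\log K+\mu\sum_j(\tilde x_j-x_j).
\end{equation}
Chains of $\mu$-steps are exactly the stationary points of the action {\rm(\ref{action})}, taken with the corresponding branches and normalized by $b_ja_j=1$.
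\end{theorem}

\begin{proof}
We have $\CT1=1$. Also $\CT\zeta(\lambda-\Lambda)=0$, because $\zeta(\nu-\Lambda)-(\nu-\Lambda)^{-1}$ is holomorphic near the $\lambda_\alpha$. So (\ref{key}) gives, for every step with the given configuration,
\begin{equation}\label{CTU}
\CT U_\lambda=U-YZY^{-1}.
\end{equation}
Such steps exist by Lemma \ref{L2}(i), so the left hand side does not depend on $\lambda$.

For a fixed configuration, the conditions (\ref{s1})--(\ref{s3}) are linear in $(\Gamma,v,b,\tilde v,\tilde a)$, and the normalizations $b_ja_j=\tilde b_i\tilde a_i=1$ are preserved by $\CT$. Adding $\mu I$ to $U$ subtracts $\mu$ from all $v_j$ and $\tilde v_i$. Therefore $U=\mu I+\CT U_\lambda$ is a step. By (\ref{CTU}) it has $Z=\mu I$, and no other step does. It satisfies (\ref{gen}) with $dF$ replaced by
$$
\CT(d\log\det M)+\mu\sum_j d(\tilde x_j-x_j),
$$
where $d$ acts on the configuration.

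It remains to check that $\CT(d\log\det M)=d\log K$. Let $\gamma$ be a union of small circles around the $\lambda_\alpha$. Then
$$
\sum_\alpha\log\sigma(\lambda-\lambda_\alpha)=\frac1{2\pi i}\oint_\gamma\log\sigma(\lambda-\nu)\,\p_\nu\log\Delta(\nu)\,d\nu.
$$
Apply $d$ and integrate by parts. The result is $\frac1{2\pi i}\oint_\gamma\zeta(\lambda-\nu)\,(d\log\Delta(\nu))\,d\nu$. Subtracting it from $d\log\Delta(\lambda)=d\log\det M(\lambda)$ gives the required identity.

With $K_p=K(x(p),a(p);x(p+1),b(p+1))$ and $b_ja_j=1$, the Euler-Lagrange equations at time $p$ are
\begin{equation}\label{EL}
\frac{\p\log K_p}{\p a_j(p)}=b_j(p),\qquad
\frac{\p\log K_{p-1}}{\p b_j(p)}=a_j(p),\qquad
\frac{\p\log (K_{p-1}K_p)}{\p x_j(p)}=0.
\end{equation}
By (\ref{gen}), they say that the $\mu$-step with the $(p-1)$th configuration ends at the point where the $\mu$-step with the $p$th configuration starts.
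\end{proof}

Equations (\ref{EL}) are the closed equations of motion. Let us make three remarks.

First, the $\mu$-steps on a branch form a Lagrangian submanifold for the form $d\theta-d\tilde\theta$. The functions $H_k(s)-H_k(\tilde s)$ vanish on it, so their Hamiltonian fields are tangent to it. Thus $\mu$-steps commute with all the flows $H_k$, for every $\mu$. By (\ref{lax}) they also preserve the spectral curve $\det(z+L(\lambda))=0$.

Second, if the $\lambda_\alpha$ are distinct, the same argument describes all solutions of (\ref{s1})--(\ref{s3}). In this case $Z$ has some eigenvalue $z_\alpha$ on the $\alpha$th eigenvector of $\Lambda$, and (\ref{key}) gives $U=\CT U_\lambda+\sum_\alpha z_\alpha\res_{\lambda_\alpha}U_\lambda$. Since $\res_{\lambda_\alpha}d\log\det M=-d\lambda_\alpha$, the step is generated by $\log K-\sum_\alpha z_\alpha\lambda_\alpha$, with the $z_\alpha$ held constant.

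Third, for $N=1$ we have $\Gamma=\mu$, and the Frobenius determinant formula turns (\ref{action}) into the action of \cite{NP}. In the rational case the proof of Lemma \ref{L2}(i) works with $\phi=1/x$ and $\zeta(\lambda)=0$, and gives $\Gamma_\lambda=0$. So (\ref{action}) with $K=\det\bigl(\tilde b_ia_j/(\tilde x_i-x_j)\bigr)$ is an action for the equations of \cite{Z18}.

\subsection{The discrete flow as a Hamiltonian flow}

Let $T_\mu$ be the time-one map of the Hamiltonian
\begin{equation}\label{Hmu}
{\cal H}_\mu=-\sum_{k\ge1}\frac{H_k}{k\mu^k}=\int_\mu^\infty\Bigl(\tr\Lambda_s(z)+\frac nz\Bigr)dz.
\end{equation}
On any compact subset of $\PP_\Omega$ it is defined for large $|\mu|$ and is holomorphic in $\mu^{-1}$, with $T_\infty={\rm id}$.

\begin{theorem}\label{T2}
{\rm(i)} The $H_k$ are in involution, so the symplectic maps $T_\mu$ commute with each other.

{\rm(ii)} A solution of the matrix KP hierarchy whose initial wave operator is elliptic stays elliptic, locally in the times. Its point $s\in\PP_\Omega$ moves in the time $t_k$ with the Hamiltonian $H_k$, and in the discrete time by $s(p+1)=T_\mu s(p)$. Every point of $\PP_\Omega$ occurs as an initial value.

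{\rm(iii)} For $s\in\PP^\circ\cap\PP_\Omega$ and large $|\mu|$, the points $s$ and $T_\mu s$, with $\Gamma=\mu I+S-\tilde S$, form a $\mu$-step. Its branch consists of the eigenvalues of $\Lambda_s(\mu)$. Near this step, equations {\rm(\ref{gen})} with $F$ from {\rm(\ref{F})} are equivalent to $\tilde s=T_\mu s$.
\end{theorem}

\begin{proof}
Let $U$ and $\tilde W_s$ be given by (\ref{darb}) with $W=W_s$. If $x$ stays away from the poles, $\tilde W_s$ is holomorphic in $(\mu^{-1},z^{-1})$ near $(0,0)$, because the numerator in (\ref{darb}) vanishes at $z=\mu$. It equals $W_s$ at $\mu=\infty$ and $I$ at $z=\infty$.

{\it 1. Distinct poles.} Let $s\in\PP^\circ\cap\PP_\Omega$, and surround the $x_j$ by small fixed discs. In the rest of $\Omega$ we have $W_s(x,\mu)=I+O(\mu^{-1})$. In the $j$th disc, $W_s(x,\mu)=V+a_jC_j/(x-x_j)$, where $V=I+O(\mu^{-1})$ is holomorphic and $C_j=-b_j/\mu+O(\mu^{-2})$ is the $j$th row of $C$. So
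$$
\det W_s(x,\mu)=\det V\cdot\Bigl(1+\frac{C_jV^{-1}a_j}{x-x_j}\Bigr).
$$
This has a simple pole at $x_j$ and, by Rouch\'e's theorem, a single zero $\tilde x_j=x_j+\mu^{-1}+O(\mu^{-2})$. Lemma \ref{L1} with $Y=W_s(x,\mu)e^{\mu x}$ gives a step $s\to\tilde s$ with $Z=\mu I$ and $\Lambda=\Lambda_s(\mu)$. By Lemma \ref{L2}(ii), $\tr\Lambda_s(\mu)$ is congruent to $\sum_j(x_j-\tilde x_j)$. Both numbers are small, so they are equal. Thus the eigenvalues of $\Lambda_s(\mu)$ form a branch, and we have a $\mu$-step.

By Proposition \ref{P2}, $\tilde W_s=W_{\tilde s}G$ with $G$ independent of $x$. By (\ref{w1}) and (\ref{adm}), the point $\tilde s$ is recovered from the coefficients of $\tilde W_s$:
$$
\tilde\rho_j=-\res\tilde w_1,\qquad\tilde x_j=-\res x\tr\tilde w_1,\qquad
\tilde v_j=\res\tr\Bigl(\tilde w_2+\frac{\tilde\rho_j\tilde w_1}{x-\tilde x_j}\Bigr).
$$
These residues are integrals over the boundary of the $j$th disc. Hence $\tilde s$ is holomorphic in $(s,\mu^{-1})$, and $\tilde s=s$ at $\mu=\infty$.

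{\it 2. Identification with $T_\mu$.} Regard $F$ as a function of $(s,\mu)$. By Theorem \ref{T1},
$$
dF=\theta-\tilde\theta+h\,d\mu,\qquad h=\sum_j(\tilde x_j-x_j)=-\tr\Lambda_s(\mu).
$$
This is the spectrality property of Kuznetsov and Sklyanin \cite{KS}; for its use in what follows compare \cite{Zu}. Differentiating, we get $d\tilde\theta=d\theta+dh\wedge d\mu$. So $s\mapsto\tilde s$ is symplectic for fixed $\mu$, and the contraction of $d\tilde\theta$ with $\p_\mu$ is $-d_sh$. Since $h(s,\mu)=h(\tilde s,\mu)$ by Proposition \ref{P2}, the vector $\p_\mu\tilde s$ is the Hamiltonian field of $h(\cdot,\mu)$ at $\tilde s$.

The values $H_k(\tilde s)=H_k(s)$ do not depend on $\mu$, so $\{H_k,h(\cdot,\mu)\}=0$. By (\ref{H}) this proves (i) on a dense set, and hence on $\PP_\Omega$. The fields of $h(\cdot,\mu)=n/\mu+\p_\mu{\cal H}_\mu$ therefore commute for different $\mu$. Integrating from $\mu=\infty$ gives $\tilde s=T_\mu s$.

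The $\mu$-steps on the given branch are parametrized by the configurations modulo rescalings of the $a_j$ and $\tilde b_i$. They form a manifold of dimension $2nN$, which contains the graph of $T_\mu$. The graph has the same dimension, so the two coincide locally. This proves (iii).

{\it 3. Multiple poles.} The Taylor coefficients of $G=W_{T_\mu s}^{-1}\tilde W_s$ in $(\mu^{-1},z^{-1})$ are holomorphic for $s\in\PP_\Omega$ and $x$ near $\p\Omega$. They do not depend on $x$ when $s$ lies in the dense set $\PP^\circ$. Therefore
\begin{equation}\label{G}
\tilde W_s=W_{T_\mu s}\,G(s,\mu,z)\quad\text{for all }s\in\PP_\Omega,
\end{equation}
with $G$ holomorphic in $(s,\mu^{-1},z^{-1})$, and $G=I$ at $\mu=\infty$ and at $z=\infty$.

{\it 4. The hierarchy.} By Proposition \ref{P1}, an elliptic wave operator is of the form $W_sg$. By (\ref{darb}) and (\ref{G}), the shift of times acts on it through the map $(s,g)\mapsto(T_\mu s,Gg)$. This map is a series in $\mu^{-1}$ starting with the identity. Write its logarithm as $-\sum_k\mu^{-k}{\cal X}_k/k$. The ${\cal X}_k$ are holomorphic vector fields, triangular in the coefficients of $g$.

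A map that intertwines two such series also intertwines their logarithms. So $(s,g)\mapsto W_sg$ takes ${\cal X}_k$ to $\p_{t_k}$, while $(s,g)\mapsto s$ takes ${\cal X}_k$ to the Hamiltonian field of $H_k$. The trajectories of the ${\cal X}_k$ thus solve the hierarchy. A solution given by power series in the times is determined by its initial value, and (ii) follows.
\end{proof}

The continuum limit can be read off from (\ref{Hmu}). Up to the translation of all particles by $p/\mu$, the map $T_\mu^p$ is the flow of $H_2+O(\mu^{-1})$ during the time $-p/(2\mu^2)$. The initial value problem for the poles is solved by a Wronskian formula of Crum type.

\begin{corollary}
Let $s\in\PP_\Omega$, $p\ge1$ and $\Psi_s=W_s(x,z)e^{xz}$. For large $|\mu|$, the eigenvalues of $X(p)$ are, with multiplicities, the zeros in $\Omega$ of
$$
\det\sigma(x-X(0))\cdot\det\Bigl(\p_x^k\p_z^l\Psi_s(x,z)\big|_{z=\mu}\Bigr)_{0\le k,l<p}.
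$$
\end{corollary}

\begin{proof}
By (\ref{darb}) and (\ref{G}),
$$
(\p_x-U(k-1))\cdots(\p_x-U(0))\Psi_s=(z-\mu)^k\,\Psi_{s(k)}\,G_k(z),
$$
with $G_k(\mu)$ invertible. These operators are monic, so row operations make the block Wronskian triangular. Its determinant is ${\rm const}\prod_{k<p}\det\Psi_{s(k)}(x,\mu)$. By (\ref{lin}), (\ref{darb}) and (\ref{w1}), the $k$th factor is an exponential times $\det\sigma(x-X(k+1))/\det\sigma(x-X(k))$. The product telescopes.
\end{proof}

\subsection{Comparison with the rational equations}

Multiply (\ref{s1}) for the step $p\to p+1$ by $b_j$. Multiply (\ref{s2}) for the step $p-1\to p$ by $a_j$, and subtract. The momenta drop out, and we get the correct elliptic form of the equations of \cite{Z18}:
\begin{equation}\label{true}
E_j=b_j(p)\bigl(\Gamma(p-1)-\Gamma(p)\bigr)a_j(p),
\end{equation}
with $\Gamma$ given by Theorem \ref{T1}.

\begin{theorem}\label{T3}
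For every lattice and all $n,N\ge2$ there are elliptic solutions with distinct poles for which $E_1\ne0$ for all large $|\mu|$. For $n=2$, with $\kappa=\tr(\rho_1\rho_2)$, $x_{12}=x_1-x_2$ and $\chi=\wp'+2\zeta\wp$,
\begin{equation}\label{E1}
E_1=\mu^{-4}\,\kappa(\kappa-1)\,\wp(x_{12})\,\chi(x_{12})+O(\mu^{-5}).
\end{equation}
\end{theorem}

\begin{proof}
We have $\Gamma(p-1)-\Gamma(p)=S(p+1)-2S(p)+S(p-1)$. The time $t_1$ only shifts $x$, so $\p_{t_1}S=0$. Hence
$$
E_j=\tfrac14\,\mu^{-4}\tr(\rho_j\ddot S)+O(\mu^{-5}).
$$
To find $\dot S$ we use (\ref{t2}). Its right hand side is unchanged by $W\to Wg$, so we may compute it for $W_s$. Write $\zeta_j=\zeta(x-x_j)$, $\wp_j=\wp(x-x_j)$ and $x_{jk}=x_j-x_k$. From (\ref{Ws}) and (\ref{adm}),
$$
w_1=-\sum_j\rho_j\zeta_j,\qquad
w_2=\sum_j\Bigl(v_j\rho_j+\sum_{k\ne j}\rho_j\rho_k\zeta(x_{jk})\Bigr)\zeta_j+\sum_{j,k}\rho_j\rho_k\phi_1(x-x_j).
$$
Since $2\phi_1'=-\chi$, we obtain
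$$
\dot w_1=-2\sum_jv_j\rho_j\wp_j+\sum_{j\ne k}\rho_j\rho_k\Bigl(2\wp_j\bigl(\zeta_k-\zeta_j-\zeta(x_{jk})\bigr)-\wp_j'\Bigr).
$$
The last bracket equals $2\wp(x_{jk})(\zeta_k-\zeta_j)-\chi(x_{jk})$. Indeed, both are elliptic functions of $x$ with the same principal parts and the same constant term at $x_j$. Comparing with the derivative of (\ref{w1}), we find the known equations $\dot x_j=2v_j$ and $\dot\rho_j=2\sum_{k\ne j}\wp(x_{jk})[\rho_j,\rho_k]$, together with
\begin{equation}\label{Sdot}
\dot S=-\sum_{j<k}\chi(x_{jk})\,[\rho_j,\rho_k].
\end{equation}
For $n=2$ this gives
$$
\tr(\rho_1\ddot S)=2\wp(x_{12})\chi(x_{12})\tr[\rho_1,\rho_2]^2=4\wp(x_{12})\chi(x_{12})(\kappa^2-\kappa),
$$
which is (\ref{E1}). For $n\ge3$ take $\rho_k=\rho_1$ for all $k\ge4$. Then $\tr(\rho_1\ddot S)$ is affine in $v_2$, with the coefficient $-2\chi'(x_{23})\tr(\rho_1[\rho_2,\rho_3])$.

If $N\ge2$, the factors $\kappa(\kappa-1)$ and $\tr(\rho_1[\rho_2,\rho_3])$ are nonzero for generic spins. The function $\chi$ is not constant, because $\chi(x+2\omega_r)-\chi(x)=4\eta_r\wp(x)$ and $\eta_1,\eta_2$ do not both vanish.
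\end{proof}

For $\zeta=1/x$ or $\zeta=\coth x$, with $\wp=-\zeta'$, one has $\chi=0$. This explains why the extra term does not appear in \cite{Z18,PZ19}.

\section{Conclusion}

The pole dynamics of elliptic solutions to the semi-discrete matrix KP hierarchy is given by the symplectic map $T_\mu$, with no assumption on the multiplicities of the poles. For distinct poles it is equivalent to the Euler-Lagrange equations (\ref{EL}), and it has the Lax representation (\ref{lax}). The analogue of the rational equations is (\ref{true}), whose right hand side cannot be omitted.

Theorem \ref{T2} is local: it requires $|\mu|$ to be large on the compact set considered. For arbitrary $\mu$ we obtain a multivalued symplectic correspondence, and only for distinct poles. Condition (a) excludes exponential factors in the tau-function; the more general steps with unequal $z_\alpha$ are covered only by the second remark after Theorem \ref{T1}. The question raised in \cite{Z18} about a Bethe ansatz interpretation remains open. It is natural to ask whether the action (\ref{action}) plays the role of the master function there.

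\section*{Appendix}
\def\theequation{A\arabic{equation}}
\setcounter{equation}{0}

\subsection*{Proof of Proposition \ref{P1}}

To a quadruple $s$ we attach the rational wave operator (cf.\ \cite{W})
\begin{equation}\label{A1}
W_s^-=I-A(x-X)^{-1}(\p_x+P)^{-1}B,\qquad (W_s^-)^{-1}=I+A(\p_x+P)^{-1}(x-X)^{-1}B.
\end{equation}
The second formula follows from $[\p_x+P,x-X]=BA$, which is (\ref{mom}).

We claim that {\it $W$ belongs to $s$ if and only if $W=W_s^-W^+$ with a regular wave operator $W^+$.} A regular $n\times N$ matrix $f$ can be written as $(x-X)f_1+f_0$, with $f_1$ regular and the constant $f_0=\frac1{2\pi i}\oint_{\p\Omega}(x-X)^{-1}f\,dx$. Given $W^+$, write in this way
$$
(\p_x+P)^{-1}BW^+=-(x-X)R-C,
$$
where $R$ is regular and $C$ has constant coefficients. Then $W_s^-W^+=V+A(x-X)^{-1}C$ with $V=W^++AR$. By the commutation relation, the displayed equation is equivalent to
\begin{equation}\label{A2}
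BV+(\p_x+P)C=-(x-X)(\p_x+P)R.
\end{equation}
For given $V$ and $C$, equation (\ref{A2}) has a regular solution $R$ exactly when the remainder of its left hand side vanishes. This is the second equation in (\ref{bel}), since the rational part of $W$ does not contribute to the integral there. In that case $W^+=V-AR$ gives the factorization. The claim is proved.

{\it Part (i).} Condition (b) follows from the claim and (\ref{A1}), with $q=\det(x-X)$. For any $C$ and $\Lambda$, the quasiperiodicity of $\phi$ shows that $\Sigma(x)=\sum_mA\phi_m(x-X)C\Lambda^m$ satisfies
\begin{equation}\label{A3}
\Sigma(x+2\omega_r)=\Sigma(x)e^{2\eta_r\Lambda}+AC\,e_r(\Lambda),\qquad e_r(\lambda)=(e^{2\eta_r\lambda}-1)/\lambda.
\end{equation}
For $\Lambda=AC$ this is condition (a) for $W_s=I+\Sigma$.

{\it Part (ii).} Take $C$ from (\ref{bel}) and $\Lambda$ from (a). The difference $D=W-\Sigma$ is regular, and
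$$
D(x+2\omega_r)-D(x)=J(x)\,e_r(\Lambda),\qquad J=D\Lambda-AC.
$$
So its coefficients $D_k$ are entire. Suppose that $D_l$ is constant and $J_l=0$ for all $l<k$. Then $J_k$ is constant and $D_k(x+2\omega_r)-D_k(x)=2\eta_rJ_k$. Hence $D_k$ is linear in $x$, and $\omega_rD_k'=\eta_rJ_k$ for $r=1,2$. The Legendre relation gives $D_k'=J_k=0$.

By induction, $D=g(z)$ is independent of $x$ and $g\Lambda=AC$. Thus $Wg^{-1}$ has the form (\ref{Ws}), with $Cg^{-1}$ in place of $C$, and it satisfies (\ref{bel}). By the uniqueness of $C$, it equals $W_s$.

{\it Part (iii).} A meromorphic function without poles on $\p\Omega$ is uniquely the sum of a regular function and a rational function that vanishes at infinity and has poles only in $\Omega$. Solving order by order, we get a unique factorization $W=W^-W^+$ in which $W^+$ is regular and the coefficients of $W^--I$ are rational functions of this kind. The coefficients of $(W^-)^{-1}-I$ are of the same kind. By (b), $qW^-$ and $(W^-)^{-1}q$ have polynomial coefficients. We may assume that $q=r^m$, where $r$ has simple roots. We have to show that $W^-=W_s^-$ for a unique $s$.

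We first construct a quadruple on a space that may be infinite dimensional, in the spirit of \cite{BC}. Expand at $x=\infty$:
$$
W^-=I-\sum_{k,l\ge0}(-1)^l\,\Xi_{kl}\,x^{-k-1}\p_x^{-l-1}.
$$
On $\mathbb C^N\otimes\mathbb C[\xi,y]$ let $X$ be the multiplication by $\xi$. For $e\in\mathbb C^N$ put $Be=e$, $A(e\xi^ky^l)=\Xi_{kl}e$ and $P(ey^l)=ey^{l+1}$. Extend $P$ by the rule $PXu=XPu-(BA-I)u$. Then (\ref{mom}) holds and $AX^kP^lB=\Xi_{kl}$.

Let ${\cal V}$ be the quotient by the largest subspace of $\ker A$ that is invariant under $X$ and $P$. The vectors $X^kP^lBe$ span ${\cal V}$. The maps $AP^lX^k$ separate its points, because their common kernel is invariant by (\ref{mom}). Formulas (\ref{A1}) hold for the expansions at infinity. The polynomiality of the coefficients of $qW^-$ and $(W^-)^{-1}q$ means that $Aq(X)X^kP^lB=0$ and $AP^lX^kq(X)B=0$ for all $k,l$. Therefore
$$
Aq(X)=0,\qquad q(X)B=0\qquad\text{on }{\cal V}.
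$$

For a polynomial $f$, relation (\ref{mom}) gives
\begin{equation}\label{A4}
[P,f(X)]=f'(X)-\sum_if_i(X)\,BA\,h_i(X),\quad\text{where}\quad\sum_if_i(\xi)h_i(\xi')=\frac{f(\xi)-f(\xi')}{\xi-\xi'}.
\end{equation}
If $q^2$ divides $f$, the divided difference lies in the ideal generated by $q(\xi)$ and $q(\xi')$, so the sum vanishes. Writing $r$ and $r'$ for $r(X)$ and $r'(X)$, we get
\begin{equation}\label{A5}
[P,r^{l+1}]=(l+1)\,r'r^l\qquad\text{for }l\ge2m.
\end{equation}
By (\ref{A5}), the vectors killed by a power of $r$ form an invariant subspace. It contains the image of $B$, so it is all of ${\cal V}$. Also by (\ref{A5}), the subspace $\bigcap_lr^l{\cal V}$ is invariant. It lies in $\ker A$, so it is zero.

Suppose that $r^{2m}\ne0$. Then there is a nonzero $u\in r^{2m}{\cal V}$ with $ru=0$. If $u=r^lu_1$ with $l\ge2m$, then (\ref{A5}) gives $(l+1)r'u=-r^{l+1}Pu_1$. Since $r'$ is invertible modulo $r$, it follows that $u\in r^{l+1}{\cal V}$. Thus $u\in\bigcap_lr^l{\cal V}=0$, a contradiction. Hence $r(X)^{2m}=0$.

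By (\ref{A4}), if $f(X)$ has finite rank then so does $f'(X)$. Starting from $f=r^{2m}$ and differentiating repeatedly, we see that the identity has finite rank. So ${\cal V}$ is finite dimensional, the spectrum of $X$ lies in $\Omega$, and $W^-=W_s^-$.

Finally, $W_s^-$ determines the matrices $AX^kP^lB$. By (\ref{mom}) it then determines $A\,w(X,P)\,B$ for every word $w$. For a finite dimensional quadruple, no proper invariant subspace contains the image of $B$ and no nonzero one lies in $\ker A$. Otherwise $[X,P]=-I$ would hold on a nonzero subquotient, which is impossible by taking the trace. So these matrices determine the quadruple up to isomorphism. \qed

\subsection*{Proof of Lemma \ref{L2}}

We omit the argument $\lambda$ of $\phi$, and use the expansion $\phi(t)=t^{-1}+\zeta(\lambda)+O(t)$.

{\it Part (i).} The function $U_\lambda$ is elliptic in $x$ and has simple poles. Put $r_k(x)=\sum_i(M^{-1})_{ki}\tilde b_i\phi(\tilde x_i-x)$. Then
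$$
U_\lambda=\zeta(\lambda)I-\sum_k\phi(x-x_k)a_kr_k(x),\qquad r_k(x_j)a_j=\delta_{kj}.
$$
So the residue at $x_j$ is $-a_jb_j$, with $b_j=r_j(x_j)$ and $b_ja_j=1$, and
$$
U_\lambda a_j=-a_j/t-\bigl(r_j'(x_j)a_j\bigr)a_j+O(t).
$$
This is (\ref{s1}) with $v_j=r_j'(x_j)a_j$.

Similarly, put $l_k(x)=\sum_j\phi(x-x_j)a_j(M^{-1})_{jk}$, so that $\tilde b_il_k(\tilde x_i)=\delta_{ik}$. The residue at $\tilde x_i$ is $\tilde a_i\tilde b_i$ with $\tilde a_i=l_i(\tilde x_i)$, and
$$
\tilde b_iU_\lambda=\tilde b_i/t+\bigl(\tilde b_il_i'(\tilde x_i)\bigr)\tilde b_i+O(t).
$$
This is (\ref{s2}) with $\tilde v_i=-\tilde b_il_i'(\tilde x_i)$. Since $d\log\det M=\tr(M^{-1}dM)$, the four expressions for $b_j,v_j,\tilde a_i,\tilde v_i$ are exactly (\ref{gen}) with $F=\log\det M$. The formula for $\Gamma_\lambda$ follows from the addition theorem
$$
\phi(u)\phi(u')=\phi(u+u')\bigl(\zeta(u)+\zeta(u')\bigr)-\p_\lambda\phi(u+u').
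$$

{\it Part (ii).} Let $\lambda$ be congruent neither to $0$ nor to an eigenvalue of $\Lambda$. Suppose that a vector function $\psi$ has the multipliers $e^{2\eta_r\lambda}$, that its only poles are simple poles at the $x_j$ with residues proportional to $a_j$, and that $\tilde b_i\psi(\tilde x_i)=0$ for all $i$. By the local form of $Y$ found before (\ref{mon}), the function $e^{xZ}Y^{-1}\psi$ is entire. Its multipliers are $e^{2\eta_r(\lambda-\Lambda)}$. Bringing $\Lambda$ to triangular form, we conclude that $\psi=0$.

Applying this to $\psi=\sum_jc_ja_j\phi(x-x_j)$ with $Mc=0$ shows that $M(\lambda)$ is invertible, so $\Delta\not\equiv0$. Next we claim that
\begin{equation}\label{A6}
\phi(x-y)I-\sum_j\phi(x-x_j)a_jr_j(y)=Y(x)\,e^{-(x-y)Z}\phi(x-y,\lambda-\Lambda)\,Y(y)^{-1}.
\end{equation}
These are two expressions for a non-abelian Cauchy kernel; see \cite{BNR} for such kernels in general. As functions of $x$, both sides have the multipliers $e^{2\eta_r\lambda}$, a simple pole with residue $I$ at $y$, and simple poles in the directions $a_j$ at the $x_j$. Both are annihilated by $\tilde b_i$ at $\tilde x_i$. So the columns of their difference vanish by the preceding paragraph.

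The constant term of (\ref{A6}) at $x=y$ is (\ref{key}). Taking the trace of (\ref{key}) and using $\tr\Gamma_\lambda=\p_\lambda\log\Delta$, we get
$$
\p_\lambda\log\Delta=\tr\zeta(\lambda-\Lambda)+\tr(\Gamma-Z).
$$
Comparison of the poles in $\lambda$ identifies the zeros of $\Delta$ with the eigenvalues of $\Lambda$ modulo periods. \qed

\begin{thebibliography}{99}

\bibitem{AMM} H. Airault, H.P. McKean, J. Moser, {\it Rational and elliptic solutions of the Korteweg-de Vries equation and a related many-body problem}, Comm. Pure Appl. Math. {\bf 30} (1977) 95--148.

\bibitem{K78} I. Krichever, {\it Rational solutions of the Kadomtsev-Petviashvili equation and integrable systems of $N$ particles on a line}, Funct. Anal. Appl. {\bf 12} (1978) 59--61.

\bibitem{CC} D.V. Chudnovsky, G.V. Chudnovsky, {\it Pole expansions of non-linear partial differential equations}, Nuovo Cimento {\bf 40B} (1977) 339--350.

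\bibitem{K80} I. Krichever, {\it Elliptic solutions of the Kadomtsev-Petviashvili equation and integrable systems of particles}, Funct. Anal. Appl. {\bf 14} (1980) 282--290.

\bibitem{Sh} T. Shiota, {\it Calogero-Moser hierarchy and KP hierarchy}, J. Math. Phys. {\bf 35} (1994) 5844--5849.

\bibitem{W} G. Wilson, {\it Collisions of Calogero-Moser particles and an adelic Grassmannian}, Invent. Math. {\bf 133} (1998) 1--41.

\bibitem{KBBT} I. Krichever, O. Babelon, E. Billey, M. Talon, {\it Spin generalization of the Calogero-Moser system and the matrix KP equation}, arXiv:hep-th/9411160.

\bibitem{GH} J. Gibbons, T. Hermsen, {\it A generalisation of the Calogero-Moser system}, Physica D {\bf 11} (1984) 337--348.

\bibitem{PZ18} V. Pashkov, A. Zabrodin, {\it Spin generalization of the Calogero-Moser hierarchy and the matrix KP hierarchy}, arXiv:1712.06943.

\bibitem{PZ19} V. Prokofev, A. Zabrodin, {\it Matrix KP hierarchy and spin generalization of trigonometric Calogero-Moser hierarchy}, arXiv:1910.00434.

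\bibitem{PZ21} V. Prokofev, A. Zabrodin, {\it Elliptic solutions to matrix KP hierarchy and spin generalization of elliptic Calogero-Moser model}, arXiv:2103.07357.

\bibitem{BN} D. Ben-Zvi, T. Nevins, {\it ${\cal D}$-bundles and integrable hierarchies}, arXiv:math/0603720.

\bibitem{DJM} E. Date, M. Jimbo, T. Miwa, {\it Method for generating discrete soliton equations I, II}, J. Phys. Soc. Japan {\bf 51} (1982) 4116--4131.

\bibitem{NP} F.W. Nijhoff, G.-D. Pang, {\it A time-discretized version of the Calogero-Moser model}, arXiv:hep-th/9403052; {\it Discrete-time Calogero-Moser model and lattice KP equations}, arXiv:hep-th/9409071.

\bibitem{Z18} A. Zabrodin, {\it Time discretization of the spin Calogero-Moser model and the semi-discrete matrix KP hierarchy}, arXiv:1806.10525.

\bibitem{BLL} B.K. Berntson, E. Langmann, J. Lenells, {\it Elliptic soliton solutions of the spin non-chiral intermediate long-wave equation}, arXiv:2211.13791.

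\bibitem{GHW} J. Gibbons, T. Hermsen, S. Wojciechowski, {\it A B\"acklund transformation for a generalised Calogero-Moser system}, Phys. Lett. A {\bf 94} (1983) 251--253.

\bibitem{CB} W. Crawley-Boevey, {\it Geometry of the moment map for representations of quivers}, Compositio Math. {\bf 126} (2001) 257--293.

\bibitem{KS} V.B. Kuznetsov, E.K. Sklyanin, {\it Few remarks on B\"acklund transformations for many-body systems}, arXiv:solv-int/9711010.

\bibitem{Zu} F. Zullo, {\it B\"acklund transformations and Hamiltonian flows}, arXiv:1207.0387.

\bibitem{BC} Yu. Berest, O. Chalykh, {\it $A_\infty$-modules and Calogero-Moser spaces}, J. Reine Angew. Math. {\bf 607} (2007) 69--112.

\bibitem{BNR} M. Bertola, C. Norton, G. Ruzza, {\it Higgs fields, non-abelian Cauchy kernels and the Goldman symplectic structure}, arXiv:2102.09520.

\end{thebibliography}

\end{document}
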